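\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of the monomer-dimer formula\\ for the Watanabe--Fukumizu polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe and Fukumizu obtained a graph polynomial $\omega_G$ from the Bethe
approximation of the Ising model and proved that it is a monomer-dimer
partition function. We prove this theorem, for all multigraphs, by reading the
definition of $\omega_G$ as an expectation and expanding one product. The only
input is the mean and variance of a two-valued random variable. The argument
also shows that $\omega_G$ is a polynomial, and it applies to weighted graphs.
\end{abstract}

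\section{Introduction and terminologies}
\subsection{Introduction}
This paper gives a direct proof of the main identity of Watanabe and Fukumizu
\cite{WF}. Their polynomial $\theta_G(\beta,\gamma)$ is a sum over the spanning
subgraphs of $G$, and it measures the error of the Bethe approximation.
Setting $\gamma=2\sqrt{-1}$ and removing a power of $1-\beta$ gives a second
polynomial $\omega_G(\beta)$. Theorem 8 of \cite{WF} states that $\omega_G$ is
the monomer-dimer partition function with dimer weight $-\beta$ and monomer
weights $1+(d_i-1)\beta$. The theorem extends Nagle's expansion for regular
graphs \cite{Nagle}, and it allows the zeros of $\omega_G$ to be located by the
theory of Heilmann and Lieb \cite{HL}.

The original proof is an induction by deletion and contraction, with a case
analysis of matchings. Closely related identities have since been obtained by
gauge transformations \cite{BC}, by loop series \cite{WC,Lelarge}, and by
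counting oriented pseudoforests \cite{WLD}.

We observe that, for $\beta<0$, the definition of $\omega_G$ already has the form
\[
 \omega_G(\beta)=\Ex\prod_{i\in V}\Big(1+(d_i-1)\beta+\sum_{e\ni i}y_e\Big),
\]
where the $y_e$ are independent, with mean $0$ and variance $-\beta$. When the
product is expanded, only matchings survive. This kind of cancellation is
familiar from the work of Godsil and Gutman \cite{GG} and from the Gaussian
representation of monomer-dimer models \cite{ACM}. Our contribution is to
recognize the subgraph sum itself as such an expectation.

After fixing notation in Section \ref{secterm}, we prove the theorem in Section
\ref{secomega} and compare the proof with earlier ones. Section \ref{secadd} is
a supplement on weighted graphs and on the deletion-contraction relation, the
other principal result of \cite{WF}. No result from the literature is used in
any of the proofs.

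\subsection{Basic terminologies and definitions}\label{secterm}
Throughout, $G=(V,E)$ is a finite graph, possibly with loops and parallel edges.
We write $d_i$ for the degree of a vertex $i$, and $d_i(s)$ for its degree in the
spanning subgraph with edge set $s\subset E$. A loop counts twice, both in
degrees and in sums $\sum_{e\ni i}$ over the edges at $i$.

A {\it matching} is a set $D$ of non-loop edges that are pairwise
vertex-disjoint, and $[D]$ is the set of their endpoints. For edge weights
$\bs\mu$ and vertex weights $\bs\lambda$, the {\it monomer-dimer partition
function} is
\[
 \Xi_G(\bs\mu,\bs\lambda):=\sum_{D\text{ matching}}\ \prod_{e\in D}\mu_e
 \prod_{i\notin[D]}\lambda_i .
\]
A constant family of weights is denoted by its common value.

\section{The polynomial $\omega$ and matchings}\label{secomega}
\subsection{Definition}
Let $f_0=1$, $f_1=0$, and $f_{n+1}(x)=xf_n(x)+f_{n-1}(x)$.

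\begin{de}[\cite{WF}]
\[
 \theta_G(\beta,\gamma):=\sum_{s\subset E}\beta^{|s|}\prod_{i\in V}f_{d_i(s)}(\gamma),
 \qquad
 \omega_G(\beta):=\frac{\theta_G(\beta,2\sqrt{-1})}{(1-\beta)^{|E|-|V|}}.
\]
\end{de}

The sequence $(\sqrt{-1})^n(1-n)$ has the same initial values and recurrence as
$f_n(2\sqrt{-1})$, so the two are equal. Since $\sum_i d_i(s)=2|s|$, the
definition reads
\begin{equation}\label{eqdef}
 \omega_G(\beta)=\sum_{s\subset E}\frac{(-\beta)^{|s|}}{(1-\beta)^{|E|}}
 \prod_{i\in V}\Big[(1-\beta)\big(1-d_i(s)\big)\Big].
\end{equation}
At this stage $\omega_G$ is only known to be a rational function.

\subsection{Monomer-dimer formula}
The following statement combines Theorems 6 and 8 of \cite{WF}.

\begin{thm}\label{thmmain}
For every graph $G$, with $\lambda_i:=1+(d_i-1)\beta$,
\[
 \omega_G(\beta)=\Xi_G(-\beta,\bs\lambda).
\]
In particular, $\omega_G\in\mathbb{Z}[\beta]$.
\end{thm}

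\begin{proof}
Both sides are rational in $\beta$, so we may assume $\beta<0$. Put each edge in
$s$ independently with probability $-\beta/(1-\beta)$. The fraction in
Eq.~(\ref{eqdef}) is then the probability of $s$. Let $y_e=-1$ if $e\in s$, and
$y_e=-\beta$ otherwise. These variables are independent, and
\[
 \Ex\,y_e=\frac{\beta-\beta}{1-\beta}=0,\qquad
 \Ex\,y_e^2=\frac{-\beta+\beta^2}{1-\beta}=-\beta .
\]
Since $\sum_{e\ni i}y_e=-d_i(s)-\beta\big(d_i-d_i(s)\big)$, Eq.~(\ref{eqdef})
becomes
\begin{equation}\label{eqexp}
 \omega_G(\beta)=\Ex\prod_{i\in V}\Big(\lambda_i+\sum_{e\ni i}y_e\Big).
\end{equation}

Expand the product: each vertex $i$ selects either $\lambda_i$ or one edge at
$i$. A term has expectation zero if some edge is selected exactly once. In each
remaining term, every selected edge is selected by two distinct endpoints, so
the selected edges form a matching $D$. Each matching arises from exactly one
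term, whose expectation is
$\prod_{e\in D}\Ex\,y_e^2\prod_{i\notin[D]}\lambda_i
=(-\beta)^{|D|}\prod_{i\notin[D]}\lambda_i$.
\end{proof}

\begin{ex}
For two vertices joined by three parallel edges, Eq.~(\ref{eqexp}) gives
\[
 \Ex\,(1+2\beta+y_1+y_2+y_3)^2=(1+2\beta)^2-3\beta=1+\beta+4\beta^2 .
\]
For a single edge with a loop at each end, it gives
\[
 \Ex\,(1+2\beta+2y_1+y_3)(1+2\beta+2y_2+y_3)=(1+2\beta)^2-\beta=1+3\beta+4\beta^2 .
\]
These are the values of $\omega_{X_1}$ and $\omega_{X_2}$ listed in \cite{WF}.
\end{ex}

\subsection{Comparison with earlier proofs}
The proof in \cite{WF}, which also appears in \cite{Wthesis}, shows that the two
sides obey the same deletion-contraction relation and agree on one-vertex
graphs. For $\omega_G$, the relation comes from an addition formula for the
$f_n$. For $\Xi_G$, the matchings are divided into five classes, three of the
resulting sums are split again, and the pieces are regrouped. The divisibility
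by $(1-\beta)^{|E|-|V|}$ is proved there separately, from an expansion of
V-functions due to Tutte \cite{Tutte}. None of these steps occurs above.

Bencs and Csikv\'ari \cite{BC} study a polynomial $R_G(z)$, which is the
right-hand side of Theorem \ref{thmmain} at $\beta=1/z$, multiplied by
$z^{|V|}$. They identify it with the partition function of an auxiliary
half-edge model, by a gauge transformation on the subdivision of $G$. Theorem
\ref{thmmain} can be deduced from their identity, either through their
pseudoforest expansion and Theorem 7 of \cite{WF}, or by expanding the product
in Eq.~(\ref{eqdef}) into half-edge configurations. In our proof the condition
$\Ex\,y_e=0$ does the work of their gauge matrices, and no auxiliary model is
needed. Wu, Lu and Dong \cite{WLD} prove a vertex-weighted pseudoforest
expansion at $z=2$ by counting orientations of each type of component.

The loop series of Chertkov and Chernyak \cite{CC} is also closely related. It
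produces the factors $1-d_i(s)$ for perfect matchings \cite{WC} and for all
matchings \cite{Lelarge}. The derivation of loop series from centred Bernoulli
variables goes back to Sudderth, Wainwright and Willsky \cite{SWW}. That method
starts from the matchings, so the local factor at each vertex must be expanded
over all subsets of the incident edges and its coefficients computed. We start
from the subgraphs, where the local factor $1-d_i(s)$ is already affine and no
such expansion is required.

\section{Additional remarks}\label{secadd}
\subsection{Weighted graph version}
For edge weights $\bs\beta=(\beta_e)_{e\in E}$, put
\[
 \Theta_G(\bs\beta,\gamma):=\sum_{s\subset E}\ \prod_{e\in s}\beta_e
 \prod_{i\in V}f_{d_i(s)}(\gamma).
\]

\begin{thm}\label{thmweighted}
Suppose that $\beta_e\neq1$ for all $e$. Let $p_e:=-\beta_e/(1-\beta_e)$,
$\mu_e:=p_e(1-p_e)$, and $\nu_i:=1-\sum_{e\ni i}p_e$. Then
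\[
 \Theta_G(\bs\beta,2\sqrt{-1})=\Xi_G(\bs\mu,\bs\nu)\prod_{e\in E}(1-\beta_e).
\]
\end{thm}

\begin{proof}
By rationality, assume that all $\beta_e<0$. Put each edge $e$ in $s$
independently with probability $p_e$. The left-hand side is
$\prod_e(1-\beta_e)\cdot\Ex\prod_i(1-d_i(s))$. The variable
$y_e:=p_e-\mathbf{1}_{e\in s}$ has mean $0$ and variance $\mu_e$, and
$1-d_i(s)=\nu_i+\sum_{e\ni i}y_e$. Now expand as in Theorem \ref{thmmain}.
\end{proof}

When the $p_e$ are the edge marginals of belief propagation, this identity is
the loop series of \cite[Theorem 3]{Lelarge}. When all $\nu_i$ vanish, only
perfect matchings remain, and for complete bipartite graphs we recover the
permanent formula for the loop series in \cite{WC}.

\subsection{Deletion-contraction relation}
Theorem \ref{thmmain} no longer depends on the deletion-contraction relation.
For completeness, we derive that relation too, this time with random variables
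on the vertices. Its original proof is already short, but the argument below
gives Theorems 1--3 of \cite{WF} together, without the addition formula or
binomial inversion. It combines the vertex sum of \cite[Lemma 2]{WF} with the
expansion of Fortuin and Kasteleyn \cite{FK}.

We write $G\backslash e$ and $G/e$ for deletion and contraction, $B_n$ for one
vertex with $n$ loops, and $n(K):=|E_K|-|V_K|+1$ for the nullity of a connected
graph $K$.

\begin{thm}\label{thmdc}
\mbox{}
\begin{itemize}
\item[\rm(a)] If $e$ is not a loop, then
$\theta_G=(1-\beta)\theta_{G\backslash e}+\beta\theta_{G/e}$ and
$\omega_G=\omega_{G\backslash e}+\beta\omega_{G/e}$.
\item[\rm(b)] With $K$ ranging over the connected components of $(V,s)$,
\[
 \Theta_G(\bs\beta,\gamma)=\sum_{s\subset E}\ \prod_{e\in s}\beta_e
 \prod_{e\notin s}(1-\beta_e)\prod_{K}\theta_{B_{n(K)}}(1,\gamma).
\]
\end{itemize}
\end{thm}

\begin{proof}
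The identities for $\theta$ and $\Theta$ are polynomial, so we may take $\gamma$
real. The equation $x^2=\gamma x+1$ has two real roots $a$ and $-1/a$. Let the
variables $x_i$ $(i\in V)$ be independent, each equal to a root $x$ with
probability $1/(1+x^2)$. The two probabilities are $1/(1+a^2)$ and
$a^2/(1+a^2)$, so they sum to $1$ and give $\Ex\,x_i=0$. The quadratic equation
then gives $\Ex\,x_i^n=f_n(\gamma)$, whence
\begin{equation}\label{eqspin}
 \Theta_G(\bs\beta,\gamma)=\Ex\prod_{e=ij}(1+\beta_ex_ix_j)
 =\Ex\prod_{e=ij}\big[(1-\beta_e)+\beta_e(1+x_ix_j)\big].
\end{equation}

(a) In the bracket for $e=ij$, the first summand deletes $e$. In the second,
$1+x_ix_j$ vanishes unless $x_i=x_j$, and in that case it cancels the
probability of $x_j$. It therefore contracts $e$. The relation for $\omega$
follows, because deletion lowers $|E|-|V|$ by one and contraction preserves it.

(b) Expand all the brackets in Eq.~(\ref{eqspin}). The expectation of
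$\prod_{e=ij\in s}(1+x_ix_j)$ factors over the components $K$. Only assignments
that are constant on $K$ contribute, so the factor of $K$ is
$\sum_x(1+x^2)^{n(K)-1}$, summed over the two roots. By Eq.~(\ref{eqspin}) for
$B_{n(K)}$, this equals $\theta_{B_{n(K)}}(1,\gamma)$.
\end{proof}

\end{document}
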